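# Exact cusp law for the fractal dimension of chaotic scattering at a hilltop

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the energy of a scattered particle passes the height of a potential hill, infinitely many periodic orbits of the chaotic saddle are exchanged for others. From a self-similar approximation, Motter and Lai predicted a power law for the fractal dimension at this bifurcation. We prove an asymptotic formula for the dimension in two-degrees-of-freedom systems that are hyperbolic at the critical energy, for a nondegenerate hilltop of any shape. The formula gives the exponent, both amplitudes, a logarithmic correction, and a smooth background. For noncircular hilltops, the amplitude above the critical energy never exceeds the one below it. On an open set of potentials the background removes the minimum of the dimension altogether. Flat hilltops give sharper cusps, with exponents that we also determine.

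---

In chaotic scattering, the outgoing state of a particle is a singular function of its incoming state on a fractal set. The singularities are the initial conditions that never leave the scattering region, because they lie on the stable manifold of a chaotic saddle. Their dimension $D$ measures how difficult the outcome is to predict, and its dependence on the energy $E$ records the bifurcations of the saddle.

Such a bifurcation can occur when $E$ crosses the height $E_c$ of a hill. Chaos may then appear abruptly [1], under conditions that are sensitive to the ellipticity of the hilltop [2]. If chaos is already present, one infinite family of periodic orbits may replace another [3]. For this topological bifurcation, Motter and Lai [4] obtained $D-D_c\sim|E-E_c|^{D_c}$, where $D_c=D(E_c)$. They used a three-scale Cantor set and checked the exponent numerically. In their note 14 they also gave the exponent $\nu D_c$ for an elliptical top of axis ratio $\nu$, with a cusp when $\nu D_c<1$.

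Rigorous work has dealt with neighboring questions. These include the symbolic dynamics near finitely many homoclinic loops of an equilibrium [5], the quantum resonances generated by homoclinic orbits [6], and the dimension of iterated function systems with added or collapsing branches [7]. We know of no proof of the cusp law for a Hamiltonian flow, and of no formula for its amplitudes.

In this paper we obtain both for two degrees of freedom (DOF), under hypotheses that concern only the energy $E_c$. Put $\epsilon=E-E_c$ and $\Delta=|\epsilon|^{\nu D_c}$. Our main result is

$$
D(E)=D_0(E)+A_\pm\Delta\left[1-\nu A_\pm\Delta\ln\frac1{|\epsilon|}+O(\Delta+|\epsilon|^\eta)\right],\tag{1}
$$

where $\pm$ is the sign of $\epsilon$. The smooth function $D_0$, with $D_0(E_c)=D_c$, is the dimension due to the orbits that avoid the hilltop. The amplitudes $A_\pm\ge0$ are given by Eq. (4) below. If one of them vanishes, Eq. (1) is to be read as $D=D_0+o(\Delta)$ on that side. The exponent $\eta$ is any positive number below $1/2$ if $\nu=1$, and below $\min(1,\nu-1)/2$ if $\nu>1$. The logarithmic term exceeds the error when $\nu D_c<\eta$.

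Two consequences go beyond the predicted exponent. *For a noncircular top, $A_-\ge A_+$*, which reverses the ordering found in [4] for a circular one. Also, *the dimension need not have a minimum at the bifurcation*: when $\nu D_c>1$, the relation $D-D_c\sim|\epsilon|^{\nu D_c}$ fails on an open set of potentials. Finally, we show that Eq. (1) holds for the flat tops $V=E_c-|q|^{2k}/2$, with $\nu=(k+1)/(2k)$.

To state the hypotheses, let $H=|p|^2/2+V(q)$ with $q\in\mathbb R^2$. The potential is smooth and compactly supported [8], and near the origin

$$V=E_c-\tfrac12|Lq|^2+O(|q|^3),\qquad L=\mathrm{diag}(\lambda_1,\lambda_2),$$

with $E_c>0$, $0<\lambda_1\le\lambda_2$ and $\nu=\lambda_2/\lambda_1$. Let $O$ be the equilibrium at the top, and let $U=\{|q|<\rho\}$ be a sufficiently small disc. Over $U$, the local stable and unstable manifolds of $O$ are $p=\mp\nabla\Phi(q)$, where $|\nabla\Phi|^2=2(E_c-V)$. The matrix $Q=\mathrm{Hess}\,\Phi$ equals $L$ at the origin.

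Each $a\in\partial U$ starts a *ray* $q_a(t)$, which solves $\dot q=-\nabla\Phi$. Its time reverse is an outgoing ray. Variation of constants shows that $q_a$ and $\partial_aq_a$ are $O(e^{-\lambda_1t})$, and that

$$q_a(t)=e^{-\lambda_1t}\left[g(a)+O(e^{-2\eta\lambda_1t})\right],$$

where $g$ is Lipschitz and $Lg=\lambda_1g$. We set $G(a,b)=-2\lambda_1^2\,g(a)\cdot g(b)$.

Let $K_E$ be the set of bounded orbits of energy $E$, and write $K=K_{E_c}$. Let $X\subset\partial U$ be the compact set of points whose rays belong to $K$. We assume the following.

(i) $G\ne0$ on $X\times X$. For $\nu>1$ this excludes just two rays from $X$. For $\nu=1$ it excludes right angles between trapped rays. Conditions of this type appear in [4–6].

(ii) The set $K\setminus\{O\}$ contains no equilibrium and is totally disconnected transversally to the flow. Modulo the flow direction, it has a continuous invariant splitting $E^s\oplus E^u$. At points of the stable (unstable) manifold of $O$, the direction $E^s$ ($E^u$) is tangent to that manifold. Along orbit segments outside $U$, $E^s$ contracts and $E^u$ expands at a uniform exponential rate.

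(iii) The *core* $\Lambda$, formed by the orbits of $K$ that tend to $O$ in neither time direction, has a dense forward orbit and is not a single periodic orbit.

No symmetry of $V$ and no nonresonance condition on $\nu$ is required. We verify (i)–(iii) for explicit systems below.

The amplitudes have a local and a global ingredient. The local one is the kernel

$$
\kappa_\pm(a,b)=\frac{4\lambda_2J(a)J(b)}{|G(a,b)|^{1+\nu}}\ \text{ if }\pm G>0,\qquad \kappa_\pm=0\ \text{ otherwise},\tag{2}
$$

where

$$J(a)=\frac{a\cdot\nabla\Phi(a)}{\rho}\,\exp\int_0^\infty[\lambda_1+\lambda_2-\mathrm{tr}\,Q(q_a)]\,dt .$$

The global one comes from the homoclinic orbits $\gamma$ of $O$. Each leaves $U$ at a point $b_\gamma$ and returns at a point $a_\gamma$. Differentiating the outgoing and incoming rays with respect to arclength on $\partial U$ gives two solutions of the linearized equations along $\gamma$. Let $1/w_\gamma$ be the absolute value of their symplectic product. We shall show that there is a finite measure $m$ on $X$ such that

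$$
\lim_{s\downarrow D_c}(s-D_c)\sum_\gamma w_\gamma^s\,F_1(b_\gamma)F_2(a_\gamma)=\int F_1\,dm\int F_2\,dm\tag{3}
$$

for Lipschitz $F_1,F_2$. Its support is the set of rays that connect $O$ with $\Lambda$. The amplitudes in Eq. (1) are

$$
A_\pm=\iint\kappa_\pm(a,b)^{D_c}\,dm(a)\,dm(b).\tag{4}
$$

Thus $A_\pm>0$ exactly when two such rays, possibly equal, have $\pm G>0$.

By $D(E)$ we mean the Hausdorff dimension of the intersection of the stable manifold of $K_E$ with a transverse line of initial conditions. If different lines see different components of $K_E$, we take the largest value. We use Bowen's formula in its periodic-orbit form [9,10]. For a locally maximal hyperbolic set of a three-dimensional flow, it says that this dimension is the abscissa of convergence in $s$ of

$$
\sum_{\mathrm p}\sum_{n\ge1}\frac1n|\mu_{\mathrm p}|^{-ns},\tag{5}
$$

where $\mu_{\mathrm p}$ is the unstable multiplier of the prime periodic orbit $\mathrm p$. For the continuation of a basic set, such as $\Lambda$, the dimension depends smoothly on the system [11]. This defines $D_0(E)>0$. At $E_c$ the stable manifold of $O$ adds only countably many points to the line, so $D_0(E_c)=D_c$.

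To derive Eq. (1), we first analyze one passage over the hilltop. Let $\alpha$ and $\beta$ be the arclength coordinates of the entry point $a$ and the exit point $b$. Let $\xi$ be the tangential component of $p+\nabla\Phi$ at entry, and $\zeta$ that of $p-\nabla\Phi$ at exit.

We claim that, for $(a,b)$ near $X\times X$ and small $\epsilon$, a passage longer than a fixed large time exists exactly when $\epsilon G>0$. It is then unique and satisfies

$$
\|\xi\|_{C^1}+\|\zeta\|_{C^1}=O(|\epsilon|^\eta),\qquad
\left|\frac{\partial\xi}{\partial\beta}\right|=|\epsilon|^\nu\kappa_\pm(a,b)\,[1+O(|\epsilon|^\eta)],\tag{6}
$$

where $\xi$ and $\zeta$ are regarded as functions of $(\alpha,\beta)$.

For this step, modify $V$ outside $U$ so that $B=-\mathrm{Hess}\,V$ is close to $L^2$ everywhere. The action is then strictly convex. Hence exactly one orbit goes from $a$ to $b$ in time $T$, and it depends smoothly on $(a,b,T)$. It stays in $U$, because $|q|^2$ is convex in time. Put $\tau=e^{-\lambda_1T}$ and write

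$$q(t)=q_a(t)+q_b(T-t)+u(t).$$

Then $\ddot u=\tilde Bu+F$, where $\tilde B$ is an average of $B$ and $F=O(|q_a||q_b|)=O(\tau)$. The boundary values of $u$ are also $O(\tau)$. At an interior maximum of $|u|$ we have $u\cdot\ddot u\le0$, which forces $|u|\le C|F|$. Therefore $u$, $\ddot u$ and $\dot u$ are $O(\tau)$.

The same argument applies to the first derivatives of $u$ in $\alpha$, $\beta$ and $T$. Their boundary values are $O(\tau)$, and so are their forcing terms $[B(q)-B(q_a)]\partial q_a+[B(q)-B(q_b)]\partial q_b$.

Near $t=T/2$, both $q_a$ and $q_b$ are $O(\tau^{1/2})$, and $p=L(q_b-q_a)+O(\tau)$. Evaluating the energy there gives $\epsilon=-2Lq_a\cdot Lq_b+O(\tau^{3/2})$. The remainder keeps its order under one differentiation, so

$$
\epsilon=\tau[G+O(\tau^\eta)],\qquad
\partial_T\epsilon=-\lambda_1\tau[G+O(\tau^\eta)],\qquad
\partial_{\alpha,\beta}\,\epsilon=O(\tau).\tag{7}
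$$

Together with (i), this proves existence and uniqueness, and it shows that $\partial_{\alpha,\beta}T=O(1)$ at fixed energy. Since $\xi$, $\zeta$ and their first derivatives in $(\alpha,\beta,T)$ are $O(\tau)$, the first estimate in (6) follows.

Equation (7) also shows that orbits of $K$ cannot cross $U$ in arbitrarily long times, since their end points would accumulate on $X\times X$. Shrinking $U$ only multiplies $g$ by positive factors. We may therefore take $U$ so small that $K\setminus\{O\}$ meets its closure only along rays.

For the second estimate, let $Y=\partial q(T)/\partial p(0)$. At fixed end points $Y\partial_Tp(0)=-p(T)$, so $\partial_T\epsilon=-p(0)\cdot Y^{-1}p(T)$. At fixed $a$ and $\epsilon$, the vector $p(0)$ can only rotate, say by $d\chi$, and then $db=Y\,dp(0)+p(T)\,dT$. It follows that $|p(T)\wedge db|=|\det Y\,\partial_T\epsilon\,d\chi|$. Writing $p_\perp$ for the momentum normal to the boundary, we have $|d\xi|=|p_\perp(0)\,d\chi|$. This gives an identity familiar from semiclassical theory,

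$$
\left|\frac{\partial\xi}{\partial\beta}\right|=\frac{|p_\perp(0)\,p_\perp(T)|}{|\det Y\,\partial_T\epsilon|}.\tag{8}
$$

It remains to find $\det Y$. Let $\ddot y=By$ with $y(0)=0$, and put $v_\pm=\dot y\pm Qy$. Differentiating $|\nabla\Phi|^2=2(E_c-V)$ twice gives $B=Q^2+(\nabla\Phi\cdot\nabla)Q$, and hence

$$\dot v_\pm=\pm Qv_\pm+\big[\big((\nabla\Phi\pm p)\cdot\nabla\big)Q\big]y .$$

Since $y\cdot\dot y\ge0$, we have $|y|\le C|v_+|$. On $[0,T/2]$, moreover, $\nabla\Phi+p=O(\tau^{1/2})$, while $\nabla\Phi-p$ and $Q-L$ are $O(e^{-\lambda_1t})$. Thus $\dot v_+=[Q+O(\tau^{1/2})]v_+$, and $|v_+|$ increases. Integrating the equation for $v_-$ gives $|v_-|\le CT\tau^{1/2}|v_+|$ at $T/2$.

Apply this to the matrix solution with $Y_1(0)=0$ and $\dot Y_1(0)=I$, and let $N_1=\dot Y_1+QY_1$. At $T/2$,

$$Y_1=[\tfrac12L^{-1}+O(\tau^\eta)]N_1,\qquad \dot Y_1=[\tfrac12I+O(\tau^\eta)]N_1 .$$

Liouville's formula gives $\ln\det N_1=\int_0^{T/2}\mathrm{tr}\,Q(q_a)\,dt+O(\tau^\eta)$. The same construction, run backward from $T$, gives $Y_2$ and $N_2$. The Wronskian $Y_2^{\mathsf T}\dot Y_1-\dot Y_2^{\mathsf T}Y_1$ is constant. It equals $Y$ at $T$, and $N_2^{\mathsf T}[\frac12L^{-1}+O(\tau^\eta)]N_1$ at $T/2$. Consequently

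$$
\frac{|p_\perp(0)\,p_\perp(T)|}{\det Y}=4\lambda_1\lambda_2J(a)J(b)\,\tau^{1+\nu}[1+O(\tau^\eta)].\tag{9}
$$

Equations (7)–(9) complete the proof of (6).

We next describe all bounded orbits for small $\epsilon\neq0$, using Shilnikov's cross form as in [5]. By (ii), there is a surface of section $\Sigma$, made of finitely many pieces whose edges avoid $K$, that the orbits of $K$ outside $U$ cross at bounded time intervals. We include in it neighborhoods of the entry points $X^{\rm in}$ and exit points $X^{\rm out}$ of the trapped rays. The set $Z=K\cap\Sigma$ is compact and totally disconnected. The return map $f$ takes $Z\setminus X^{\rm in}$ onto $Z\setminus X^{\rm out}$ and extends smoothly to nearby points and energies.

Call *links* the pairs $(z,fz)$ and the pairs $(a,b)\in X^{\rm in}\times X^{\rm out}$ with $\epsilon G>0$. Using a norm adapted to the hyperbolicity, cover $Z$ by small disjoint charts $(x,y)$ whose axes are nearly along $E^u$ and $E^s$. Take $x\propto\xi$ at entry and $y\propto\zeta$ at exit. Near every link, consecutive points are then related by

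$$
(x,y')=C_\epsilon(x',y).\tag{10}
$$

Here $C_\epsilon$ contracts the maximum norm by a factor $\theta<1$, and $\partial x/\partial y$ and $\partial y'/\partial x'$ are small. For hilltop links this follows from (6), with $C_0=0$.

Solving (10) along a sequence is a contraction problem in $\ell^\infty$. Hence a sequence whose consecutive pairs are close to links is shadowed by exactly one solution. This remains true for finite or half-infinite sequences if $y$ is prescribed at the first point and $x$ at the last. Iterating (10) shows that two solutions that stay close for $0\le j\le n$ satisfy

$$
|z_j-\tilde z_j|\le\max\big(\theta^j|y_0-\tilde y_0|,\ \theta^{n-j}|x_n-\tilde x_n|\big).\tag{11}
$$

The linearization of (10) preserves the cone $|dy|\le|dx|$, expands its vectors, and contracts their slopes. The same holds backward in time with $x$ and $y$ exchanged. As $\epsilon\to0$, the set $K_E$ accumulates only on $K$, so all its orbits follow links. Thus $K_E$ is hyperbolic. It is locally maximal by definition, and (5) applies.

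Now continue each orbit in $Z$ to energy $E$, imposing $\zeta=0$ at its start and $\xi=0$ at its end whenever these exist. Carry the unstable direction along it, with $d\zeta=0$ at the start. Let $e^{-\varphi_\epsilon(z)}$ be the one-step stretching, with lengths measured by $|d\beta|$ at exit, $|d\xi|$ at entry and $|dx|$ elsewhere. For a homoclinic orbit put $w_\gamma(\epsilon)=\exp\sum\varphi_\epsilon$. The symplectic form at entry is $d\xi\wedge d\alpha$, so $w_\gamma(0)=w_\gamma$.

By shadowing in both directions, the periodic orbits with $N\geq1$ passages through $U$ correspond one-to-one to the cyclic sequences $(\gamma_1,\dots,\gamma_N)$ with $\epsilon G(a_{\gamma_j},b_{\gamma_{j+1}})>0$. Their multipliers satisfy

$$
|\mu|^{-1}=\prod_{j=1}^N|\epsilon|^\nu\,w_{\gamma_j}(\epsilon)\,\kappa_\pm(a_{\gamma_j},b_{\gamma_{j+1}})\,e^{O(|\epsilon|^\eta)}.\tag{12}
$$

Indeed, by (6) an actual excursion of $n$ steps differs from the continued homoclinic orbit by $O(|\epsilon|^\eta)$ in its boundary data and initial slope. By (11) and the contraction of slopes, the logarithmic stretchings at step $i$ then differ by at most $C|\epsilon|^\eta(\theta_1^i+\theta_1^{n-i})$, for some $\theta_1<1$. The sum over $i$ is $O(|\epsilon|^\eta)$, *uniformly in $n$*. At a passage, an unstable vector has $|d\alpha|\le C|d\xi|$. The relation $d\xi=\xi_\alpha d\alpha+\xi_\beta d\beta$ and Eq. (6) then supply the remaining factor.

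The sum over the infinitely many homoclinic orbits is controlled by the core. Put $\delta=s-D_0(E)$. We claim that, for small $\delta>0$,

$$
\delta\sum_\gamma w_\gamma(\epsilon)^sF_1(b_\gamma)F_2(a_\gamma)=m(F_1)\,m(F_2)+O(\delta+|\epsilon|^{1/2})\,\|F_1\|\|F_2\|.\tag{13}
$$

To prove this, code the orbits in $Z$ by the maximal paths of a finite directed graph [12]. Its sources lie in $X^{\rm out}$ and its sinks in $X^{\rm in}$. By (iii) it has a single recurrent component, which codes $\Lambda$. All norms are Lipschitz norms for the metric $\vartheta^n$, where $n$ is the number of steps over which two paths agree and $\vartheta<1$ is close to 1.

By (11), $\varphi_\epsilon$ is uniformly Hölder, and $\sup|\varphi_\epsilon-\varphi_0|=O(|\epsilon|)$. Interpolation gives $\|\varphi_\epsilon-\varphi_0\|=O(|\epsilon|^{1/2})$. Fix a reference past for each vertex, and let $z^*$ be the point with that past and the future of $z$. Sinai's construction [10],

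$$\Psi(z)=\sum_{j\ge0}[\varphi_\epsilon(f^jz)-\varphi_\epsilon(f^jz^*)],$$

with the sum stopping at a sink, gives $\varphi_\epsilon=\psi+\Psi-\Psi\circ f$. The function $\psi$ depends only on the future, and $\Psi$ vanishes at sinks. After increasing $\vartheta$, both obey the same estimates as $\varphi_\epsilon$.

On functions of forward paths $\omega$, infinite or ending at a sink, define

$$\mathcal LF(\omega)=\sum_{v\to\omega_0}e^{s\psi(v\omega)}F(v\omega).$$

Its spectral radius is $e^P$, where $P(s,\epsilon)$ is the pressure of $s\varphi_\epsilon$ on the core, and $e^P$ is a simple isolated eigenvalue [13]. The pressure vanishes at $\delta=0$ and has a negative derivative in $s$. By analytic perturbation theory, $\delta(1-\mathcal L)^{-1}$ is therefore a fixed rank-one operator plus $O(\delta+|\epsilon|^{1/2})$.

For a path $\omega$ of length $n$ that ends at a sink, let $\hat F_2(\omega)$ be the value of $F_2$ at the end of the orbit $\omega^*$. Let $F_2'(\omega)=\hat F_2(\omega)-\hat F_2(\omega')$, where $\omega'$ omits the first vertex and the second term is absent if $n=0$. Then $|F_2'(\omega)|\le C\vartheta^n\|F_2\|$, and $F_2(a_\gamma)$ is the sum of $F_2'$ over the tails of $\gamma$. The sum in (13) thus equals

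$$\sum_\omega e^{s\sum_\omega\psi}\,F_2'(\omega)\,\big[(1-\mathcal L)^{-1}(1_{X^{\rm out}}e^{s\Psi}F_1)\big](\omega).$$

The weights of the paths of length $n$ add up to at most $Ce^{nP}$. This series therefore converges geometrically, uniformly in the parameters. We obtain (13) with a product $m_1(F_1)m_2(F_2)$ of two functionals, which can be taken positive because the left side is nonnegative for $F_1,F_2\geq0$. At $\epsilon=0$, time reversal exchanges $a_\gamma$ and $b_\gamma$ and preserves $w_\gamma$. Hence we can take $m_1=m_2=m$, which proves (13) and (3).

To find the support of $m$, note that a homoclinic ray is isolated in $X$ and contributes a single term, so it has no mass. Near a ray that tends to $\Lambda$, consider the paths that follow it into the core, wander there freely, and return along its reverse. They contribute at least $c\sum_ne^{nP}\ge c'/\delta$, so every neighborhood of this ray has positive mass.

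We can now locate the abscissa of convergence of (5). The orbits that avoid $U$ give a series that converges for $\delta>0$ and diverges for $\delta<0$. For the others, take $\delta>0$ and define, on Lipschitz functions on $X^{\rm out}$,

$$MF(b)=\sum_\gamma w_\gamma(\epsilon)^s\,F(b_\gamma)\,\kappa_\pm(a_\gamma,b)^s .$$

By (12), the orbits with $N$ passages contribute $N^{-1}\big[|\epsilon|^{\nu s}e^{O(|\epsilon|^\eta)}\big]^N\,\mathrm{tr}\,M^N$.

The operator $M$ is an absolutely convergent sum of rank-one operators. For such sums, $\exp(-\sum_N z^N\mathrm{tr}\,M^N/N)$ extends to an entire function whose zeros are the reciprocals of the nonzero eigenvalues [14]. Convergence is therefore decided by the spectral radius of $M$.

By (i), $\kappa_\pm^s$ is a smooth function of Lipschitz functions of $a$ and of $b$. We may thus apply (13) to $F_2=\kappa_\pm(\cdot,b)^s$ and to its differences in $b$. This gives $\delta M=M_0+O(\delta+|\epsilon|^{1/2})$ in operator norm, where

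$$M_0F(b)=m(F)\int\kappa_\pm(a,b)^{D_c}\,dm(a).$$

The only possible nonzero eigenvalue of $M_0$ is $A_\pm$. If $A_\pm>0$ it is simple, and the series converges or diverges according as

$$
\delta^{-1}\Delta\,e^{-\nu\delta\ln(1/|\epsilon|)}\,[A_\pm+O(\delta+|\epsilon|^\eta)]\tag{14}
$$

is smaller or larger than 1. Here we used $D_0(E)-D_c=O(\epsilon)$. Insert

$$\delta=A_\pm\Delta\,[1-\nu A_\pm\Delta\ln(1/|\epsilon|)+C(\Delta+|\epsilon|^\eta)].$$

For small $\epsilon$, expression (14) is below 1 if the constant $C$ is large and positive, and above 1 if $C$ is large and negative. If instead $A_\pm=0$, the spectral radius of $\delta M$ tends to zero. The series then converges at $\delta=c\Delta$, for every fixed $c>0$, once $\epsilon$ is small. This completes the proof of Eq. (1).

The ordering of the amplitudes follows at once. For $\nu>1$ we have $g=(g_1,0)$, so $G>0$ exactly when $g_1(a)$ and $g_1(b)$ have opposite signs. Wherever it is nonzero, $\kappa_\pm^{D_c}$ factorizes as $W(a)W(b)$, with the same function $W$ for both signs. Let $I_1$ and $I_2$ be the integrals of $W\,dm$ over $g_1>0$ and over $g_1<0$. Then

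$$
A_+=2I_1I_2,\qquad A_-=I_1^2+I_2^2,\qquad A_--A_+=(I_1-I_2)^2\ge0 .\tag{15}
$$

Physically, a particle above $E_c$ is transmitted along the long axis of the hilltop and samples both of its sides. Below $E_c$ it is reflected and samples one side twice.

The shape of the top entered the proof of Eq. (1) only through the passage law (6). Suppose now that $V=E_c-|q|^{2k}/2$ in $U$, with an integer $k\ge2$. The rays are radial. Replace (i) by the condition that no two trapped rays form the angle $\pi/(k+1)$. Then (6) holds with $\nu=(k+1)/(2k)$, any $\eta<1/2$, and the kernel derived in [15]. Equations (1) and (4) follow, with a cusp exponent strictly between $D_c/2$ and $D_c$.

We now verify the hypotheses for explicit systems. As in [4], the particle moves between two reflectors and a hill. We take the reflectors to be hard discs of small radius $r$, centered at $(\pm x_0,y_0)$. Both hills considered below satisfy $q\cdot\nabla V\le0$, with $V<E_c$ away from the origin. At energy $E_c$, the function $|q|^2$ is then strictly convex between collisions, so $K\setminus\{O\}$ is made of rays and disc-to-disc arcs.

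For both hills, each point has a single ray. We shall check that no arc joins a disc to itself, and that exactly two arcs join given points of different discs, depending smoothly on these points and on $E$. These arcs are the paths $h$ and $i$ of [4]. The rays generate its paths $j$ and $k$.

Given these facts, (ii) and (iii) follow by the anti-integrable method [16]. Arcs and rays leave a disc with $|q|$ decreasing and arrive with $|q|$ increasing. The momentum transfer $d_n$ at the $n$th collision is therefore bounded away from zero. For a prescribed itinerary, $d_n$ depends on the impact angles $\phi_{n-1},\phi_n,\phi_{n+1}$ only at order $r$. The reflection law says that the outward normal is $d_n/|d_n|$, and for small $r$ this is a contraction problem for the angles. Each itinerary thus has exactly one orbit. Convexity of the squared distance to a nearby disc center rules out further collisions.

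The linearized reflection law is a three-term recurrence. Its diagonal entries have size $|d_n|+O(r)$. Its off-diagonal entries have size $r|\partial\xi/\partial\beta|$ on arcs, in the notation of (8), and vanish on rays. The backward and forward continued fractions converge uniformly and give the splitting required in (ii), with an expansion of order $1/r$ per arc.

The core consists of all sequences of the two arcs. Hence (iii) holds, and

$$D_c=\frac{\ln2}{\ln(1/r)+O(1)} .$$

Rays toward either disc connect $O$ with the core.

First take the circular hill $V=\frac12\max(0,1-|q|^{2k})$, with $k\ge1$. Place the discs at distance $R>2$ from its center, subtending an angle $\Theta_0$ with $\pi/(k+1)<\Theta_0<2\arccos(1/R)$. At energy $E_c$, orbits in the hill are straight lines in the variable $(q_1+iq_2)^{k+1}$. Between two visits to radius $R$, an orbit with impact parameter $0<\ell<1$ therefore sweeps the angle

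$$2\arccos(\ell/R)-\frac{2k}{k+1}\arccos\ell .$$

This increases from $\pi/(k+1)$ to $2\arccos(1/R)$ with positive derivative. So there is one deflected arc, one straight arc, and no returning arc. The angles between trapped rays are $O(r)$ or $\Theta_0+O(r)$. Hence (i) holds and both amplitudes are positive. For $k=1$, mirror symmetry and Eq. (4) give

$$A_+/A_-=\big[\,|\cos\Theta_0|+O(r)\big]^{-2D_c}>1 .$$

This proves the cusp law of [4] for small hard reflectors, together with the ordering of amplitudes observed there.

Must the dimension always have a minimum at the bifurcation? Take the elliptical hill $V=\max[0,\,5-(\lambda^2q_1^2+q_2^2)/2]$ with $\lambda$ small, so that $\nu=1/\lambda$. Let $x_0=1$ and $r\le\lambda^2$. Fix $y_0$ slightly above $y_*=\min_{t>0}(\cosh t)/t$. The trapped orbits stay where $V$ is quadratic. Since $g_1$ has the sign of $q_1$, condition (i) holds. The flight from $a$ to $b$ in time $T$ has energy

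$$
\epsilon=\sum_{i=1}^2\frac{\lambda_i^2}{8}\left[\frac{(a_i-b_i)^2}{\sinh^2(\lambda_iT/2)}-\frac{(a_i+b_i)^2}{\cosh^2(\lambda_iT/2)}\right].\tag{16}
$$

For points of the same disc, both brackets are negative when $T\ge1$, because $\tanh(\lambda/2)>r/(1-r)$. When $T<1$, the condition $\epsilon=0$ forces $T=O(r)$, which the convexity near a disc excludes.

For points of different discs, $\epsilon=0$ reads

$$\frac{\lambda\cosh(T/2)}{\sinh(\lambda T/2)}=y_0[1+O(r)].$$

The left side is strictly log-convex. It diverges as $T\to0$ and as $T\to\infty$, uniformly for small $\lambda$, and its minimum is below $y_*$. Hence there are exactly two roots, and they remain simple and bounded as $\lambda\to0$. The hypotheses therefore hold, and the estimate of $D_c$ is uniform in $\lambda$. By symmetry and Eq. (15), $A_+=A_->0$.

For fixed $\lambda$ and $r\to0$, we have $\nu D_c<1$ and the dimension has a cusp. For $r=\lambda^2$, on the other hand, $\nu D_c\to\infty$ as $\lambda\to0$. Equation (1) then makes $D$ differentiable at $E_c$, with derivative $D_0'(E_c)$.

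To find the sign of this derivative, use Eq. (8) with $|p_\perp|=|d_n|/2$. The expansion along the $n$th arc of a core orbit is

$$\frac{4\,|\det Y\,\partial_T\epsilon|}{r\,|d_{n+1}|}\,[1+O(r)],\qquad \det Y=\frac{\sinh\lambda T\,\sinh T}{\lambda},$$

and the error remains $O(r)$ after differentiation in $E$. In the limit $\lambda,r\to0$, the two flight times merge as $y_0\downarrow y_*$, at a zero of $\epsilon(T)$ with $\partial_T^2\epsilon>0$. The logarithmic derivative of the expansion with respect to $E$ is therefore

$$\frac{\partial_T^2\epsilon}{(\partial_T\epsilon)^2}+O\big((y_0-y_*)^{-1/2}\big),$$

and its first term is positive and of order $(y_0-y_*)^{-1}$.

Choose $y_0$ close to $y_*$, and then $\lambda$ small. All core orbits satisfy $\partial_E\ln|\mu|\ge c\ln|\mu|$ with a common $c>0$, so (5) gives $D_0'(E_c)<0$. Thus $D-D_c$ is linear in $\epsilon$ and changes sign at the bifurcation, although the exchange of periodic orbits is exactly that of [4]. This behavior persists under all small smooth changes of the potential [17].

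The models also have 3-DOF versions. Replace the discs by spheres, and add $-\lambda_3^2q_3^2/2$ to either quadratic hill before truncating it at zero. Launch the particles with $p_3=0$ from the product of the planar launching line with the $q_3$ axis. The quantity $q_3p_3$ never decreases, and for $q_3\ne0$ it increases at every interaction. Such particles therefore escape, and the set of singularities is the planar one. Equation (1) thus holds for these systems, and the elliptical example shows that $D_c<1$ does not ensure a minimum in 3 DOF either.

We have not treated 3-DOF systems without this symmetry, where Bowen's formula in the form (5) is not available. Nor have we checked (i)–(iii) at the parameter values simulated in [4].

In summary, under hyperbolicity at the critical energy, the dimension near a hilltop bifurcation in 2 DOF is a smooth background plus a singular term. The exponent of that term is set by the shape of the top and by $D_c$, and its amplitudes by the residue of a sum over homoclinic orbits. A cusplike minimum occurs when $\nu D_c<1$ and both amplitudes are positive. When $\nu D_c>1$, the dimension can pass through the bifurcation with nonzero slope.

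---

[1] S. Bleher, C. Grebogi, and E. Ott, Physica D **46**, 87 (1990).

[2] T. Tél, C. Grebogi, and E. Ott, Chaos **3**, 495 (1993).

[3] M. Ding, C. Grebogi, E. Ott, and J. A. Yorke, Phys. Lett. A **153**, 21 (1991).

[4] A. E. Motter and Y.-C. Lai, Phys. Rev. E **65**, 065201(R) (2002); arXiv:nlin/0206022.

[5] D. V. Turaev and L. P. Shilnikov, Sov. Math. Dokl. **39**, 165 (1989); S. V. Bolotin and P. H. Rabinowitz, J. Differential Equations **148**, 364 (1998); D. Turaev, Regul. Chaotic Dyn. **19**, 681 (2014).

[6] J.-F. Bony, S. Fujiié, T. Ramond, and M. Zerzeri, arXiv:1603.07517. Their quantization matrix, indexed by homoclinic orbits, is a semiclassical relative of the operator $M$.

[7] T. Das, L. Fishman, D. Simmons, and M. Urbański, arXiv:2007.10554, expand the dimension of perturbed conformal iterated function systems by transfer operators. H. Tanaka, arXiv:2506.23877, proves its continuity for graph-directed systems with collapsing branches.

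[8] Away from the top, we use only continuity of the flow and smoothness of the return maps near $K$. Hard convex walls and the rims of truncated hills are therefore allowed, provided that orbits of $K$ meet them transversally.

[9] H. McCluskey and A. Manning, Ergodic Theory Dynam. Systems **3**, 251 (1983); J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge University Press, 1993).

[10] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms* (Springer, 1975); W. Parry and M. Pollicott, Astérisque **187–188** (1990).

[11] R. Mañé, Bol. Soc. Brasil. Mat. **20**, 1 (1990).

[12] Partition $Z$ into small sets that are open and closed, separating $X^{\rm in}$ and $X^{\rm out}$ from each other and from the rest. Take as vertices the itinerary blocks of radius $n_0$, truncated where an orbit starts or ends. Join two blocks if they occur consecutively. By (11), points with the same block are $O(\theta^{n_0})$ apart. Every maximal path is thus a pseudo-orbit, shadowed within $O(\theta^{n_0})$ by a unique orbit, which is bounded and so lies in $Z$. For large $n_0$ this distance is smaller than the gaps of the partition, and the orbit has the prescribed itinerary.

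[13] A path has boundedly many vertices outside the recurrent component. A path of length at least $n$ is therefore within $C\vartheta^n$ of an infinite one. For $F$ vanishing on infinite paths, bounded distortion then gives $\|\mathcal L^nF\|\le C(\vartheta e^P)^n\|F\|$. The quotient by this invariant subspace consists of the functions on infinite paths. There, a fixed power of $\mathcal L$ maps every function to one supported on core paths, where $\mathcal L$ is the Ruelle operator of an irreducible subshift. By the Ruelle–Perron–Frobenius theorem [10], that operator has spectral radius $e^P$, which is a simple isolated eigenvalue.

[14] A. Grothendieck, Bull. Soc. Math. France **84**, 319 (1956).

[15] Here $\xi=\zeta=\ell/\rho$, where $\ell$ is the angular momentum. Let $r_0$ be the distance of closest approach, and put $c=r_0^{2k+2}/\ell^2$. The swept angle $\Theta=(\beta-\alpha)/\rho$ and the energy satisfy

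$$|\Theta|=2\int_1^{\rho/r_0}\frac{du}{u^2\sqrt{1-u^{-2}+c(u^{2k}-1)}},\qquad 2\epsilon=|\ell|^{1/\nu}\,\frac{1-c}{c^{1/(k+1)}} .$$

With an infinite upper limit, $|\Theta|$ has a negative derivative in $c$. It equals $\pi$, $\pi/(k+1)$ and $0$ at $c=0$, $1$ and $\infty$. Put $\sigma=\ell/|\epsilon|^\nu$. Passages with $\ell\to0$ and $|\sigma|\to\infty$ (or $\epsilon=0$) approach the excluded angle, so only bounded $\sigma$ matters.

For bounded $\sigma$, rescaling $q$ by $|\epsilon|^{1/(2k)}$ gives $\Theta=\Theta_\pm(\sigma)+O(|\epsilon|^\nu)$ in $C^1$. Here $\Theta_\pm$, taken modulo $2\pi$, is the angle swept in the untruncated potential at $\epsilon=\pm1$, and the error is the tail of the integral. The formulas above give $\Theta_\pm'\neq0$ for $\sigma\ne0$. At $\sigma=0$, linearizing about the radial orbit gives

$$\Theta_-'=2\int_{2^{1/(2k)}}^\infty\frac{du}{u^2\sqrt{u^{2k}-2}}>0,\qquad \Theta_+'=2\int_0^\infty\left[\frac1{\sqrt{u^{2k}+2}}-\frac1{\sqrt2}\right]\frac{du}{u^2}<0 .$$

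Thus $\Theta_+$ is a diffeomorphism onto the angles larger than $\pi/(k+1)$ in magnitude, and $\Theta_-$ onto the smaller ones. These ranges replace the conditions $\pm G>0$. On them, (6) holds with $\kappa_\pm=\rho^{-2}|\Theta_\pm'(\sigma)|^{-1}$, evaluated where $\Theta_\pm(\sigma)=(\beta-\alpha)/\rho$.

[16] S. Bolotin and D. Treschev, arXiv:1601.06093; S. Bolotin, arXiv:1606.06708.

[17] For $\nu>1$, the functions $\Phi$ and $g$ and the constants in (7) vary continuously with $V$, and $K$ varies upper semicontinuously. Hence (i) persists, and no orbit of $K$ crosses $U$. The contraction (10), with $V$ as the parameter, continues $Z$ and its splitting, which gives (ii) and (iii). Finally, $\nu$, $D_c$ and $D_0'(E_c)$ are continuous in $V$ [11].
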